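\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\ec}{\textup{ec}}
\renewcommand{\phi}{\varphi}

\title[Existentially closed models and congruence extension]{Existentially closed models and the congruence extension property}
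\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
A variety of algebras has enough injectives exactly when it is residually small and has both the amalgamation property and the congruence extension property. We settle the problem, dating from the 1980s, of whether the last of these conditions follows from the other two. It does not: there is a counterexample generated by a six-element algebra. However, it does follow for every variety with a Taylor term, and so an idempotent Maltsev condition guarantees the implication if and only if it is non-trivial. The positive result is proved by attaching a coherent theory to each algebra and comparing the existentially closed models of two such theories.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Every module embeds in an injective module, and the same is true of Boolean algebras, distributive lattices and semilattices. Work of Banaschewski and Taylor \cite{Ban70,Tay72} explains this uniformly. A variety of algebras has enough injectives precisely when it has three properties: the amalgamation property (AP), residual smallness (RS) and the congruence extension property (CEP). Each of these is studied in its own right, and the compendium \cite{KMPT83} records how they are distributed over many classes of algebras.

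Amalgamation concerns only embeddings, whereas congruence extension concerns quotients, and the former does not imply the latter, as the variety of groups shows. But there are arbitrarily large simple groups, so this variety is not residually small. This leads to the following problem, for which see \cite{KMPT83,Ber86,Kea89}: does every variety with AP and RS have CEP? It was studied for congruence modular varieties, using commutator theory, by Bergman \cite{Ber86}, Bergman and McKenzie \cite{BM88} and Kearnes \cite{Kea89}. Their work gives a positive answer for all congruence distributive varieties and for all locally finite congruence modular varieties, among others. We know of no earlier answer to the general problem.

Our approach is phrased in terms of positive model theory. Kamsma and Wrigley \cite{KW24} also study a theory through its existentially closed models (e.c.\ models, for short), building on the fact that every model admits a homomorphism to one. We apply this classical fact to the coherent theory $T_P$ of the algebras that contain a given algebra $P$. Residual smallness then says that the e.c.\ models of $T_P$ are bounded in size, and amalgamation lets us combine them into a single one. Mapping the e.c.\ model of a very large power into that of a small algebra forces an identification, from which an extension of a congruence can be read off. We only need models in $\Set$, where the basic theory is due to Ben Yaacov and Poizat \cite{BYP07}.

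\textbf{Main results.}
We answer the problem in the negative, and we determine exactly which idempotent Maltsev conditions repair it.
\begin{theorem}
\label{thm:positive}
Let $\V$ be a residually small variety with the amalgamation property. Then every Taylor algebra in $\V$ has the congruence extension property.
\end{theorem}
\begin{theorem}
\label{thm:negative}
There is a finitely based variety $\W$, generated by a six-element algebra, such that:
\begin{enumerate}[label=(\roman*)]
\item every subdirectly irreducible algebra in $\W$ has at most six elements,
\item $\W$ has the strong amalgamation property,
\item $\W$ does not have the congruence extension property.
\end{enumerate}
\end{theorem}
A few comments on these statements are in order.
\begin{enumerate}
\item An algebra is Taylor if its idempotent term operations satisfy some identities that projections cannot satisfy (Definition \ref{def:taylor}). This covers all algebras in congruence modular varieties. It also covers many others, such as all algebras with a semilattice operation.
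\item Theorem \ref{thm:positive} makes no finiteness assumption, and its proof uses no commutator theory. The Taylor hypothesis is placed on a single algebra, and may fail elsewhere in $\V$.
\item The members of $\W$ are rectangular bands with one extra unary operation (Definition \ref{def:W}).
\end{enumerate}

It follows that a variety with a Taylor term has enough injectives if and only if it has AP and RS (Corollary \ref{cor:injectives}), and that no weaker idempotent Maltsev condition will do (Corollary \ref{cor:maltsev}).

\textbf{Overview.}
Section \ref{sec:preliminaries} fixes terminology and states the results from universal algebra that we use. In Section \ref{sec:ec-models}, we introduce the theories $T_P$ and express the conjunction of AP and RS in terms of their e.c.\ models (Theorem \ref{thm:universal}).

Section \ref{sec:kernels} is independent of this. There we consider a homomorphism defined on a product of Taylor algebras, and compare the kernels that are obtained by fixing the first coordinate. Section \ref{sec:taylor-cep} puts these two ingredients together to prove Theorem \ref{thm:positive}.

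The counterexample is constructed in Section \ref{sec:counterexample}, which can be read directly after Section \ref{sec:preliminaries}. Finally, Section \ref{sec:injectives} draws the consequences for injectives and for Maltsev conditions.

\section{Preliminaries and notation}
\label{sec:preliminaries}
\subsection{Notation and conventions}
The following conventions apply throughout.
\begin{enumerate}
\item Algebras are non-empty and single-sorted, and their operations are finitary. The set of operation symbols may be of any size.
\item We write $A \leq B$ if $A$ is a subalgebra of $B$. An \emph{embedding} is an injective homomorphism. A homomorphism between two extensions of $P$ is \emph{over $P$} if it restricts to the identity on $P$.
\item We freely regroup products, for instance identifying $A^2 \times A$ with $A^3$.
\end{enumerate}

\subsection{Properties of varieties}
An algebra is \emph{subdirectly irreducible} if it has two distinct elements that are identified by every non-injective homomorphism out of it. We call these a \emph{critical pair}. By Birkhoff's theorem, any two distinct elements of an algebra are separated by a homomorphism onto a subdirectly irreducible algebra.
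\begin{definition}
Let $\V$ be a variety.
\begin{enumerate}[label=(\roman*)]
\item We say that $\V$ has the \emph{amalgamation property} if, for any embeddings $A \to B$ and $A \to C$ in $\V$, there are $D \in \V$ and embeddings $B \to D$ and $C \to D$ that agree on $A$. It has the \emph{strong amalgamation property} if we can also arrange that the images of $B$ and $C$ intersect in the image of $A$.
\item We call $\V$ \emph{residually small} if there is a bound on the cardinalities of its subdirectly irreducible members.
\item An algebra $B$ has the \emph{congruence extension property} if, for every $A \leq B$ and every congruence $\theta$ of $A$, there is a congruence $\gamma$ of $B$ with $\gamma \cap A^2 = \theta$. We say that $\V$ has this property if all its members do.
\end{enumerate}
\end{definition}
An algebra $E \in \V$ is \emph{injective} if, whenever $A \leq B$ in $\V$, every homomorphism $A \to E$ extends to $B$. We say that $\V$ has \emph{enough injectives} if each of its members embeds in an injective one.
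\begin{fact}[\cite{Ban70,Tay72}]
\label{fact:injectives}
A variety has enough injectives if and only if it has AP, RS and CEP.
\end{fact}

\subsection{Taylor algebras}
An \emph{idempotent Maltsev condition} will mean a finite set of identities, in some operation symbols of positive arity, that includes $f(x, \ldots, x) \approx x$ for each of these symbols $f$. An algebra or a variety \emph{satisfies} the condition if the symbols can be interpreted by terms so that the identities hold. The condition is \emph{trivial} if it can be satisfied by projections on a two-element set, in which case it is satisfied by every variety.
\begin{definition}
\label{def:taylor}
An algebra or a variety is \emph{Taylor} if it satisfies a non-trivial idempotent Maltsev condition.
\end{definition}
This is equivalent to having a so-called Taylor term \cite{Tay77}. We will use a more recent characterisation, due to Ol\v{s}\'ak.
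\begin{fact}[\cite{Ols17}]
\label{fact:olsak}
An algebra is Taylor if and only if it has a $6$-ary term operation $t$ that satisfies $t(x,x,x,x,x,x) \approx x$ and
\begin{equation}
\label{eq:olsak}
t(x,y,y,y,x,x) \approx t(y,x,y,x,y,x) \approx t(y,y,x,x,x,y).
\end{equation}
\end{fact}
We call such a $t$ an \emph{Ol\v{s}\'ak term}, and we write $x \circ y$ for the common value in \eqref{eq:olsak}. The three lists of arguments in \eqref{eq:olsak} will be called its \emph{rows}. What matters for us is that each of the six positions holds $x$ in some row and $y$ in another.

\section{Existentially closed models}
\label{sec:ec-models}
A homomorphism between models of a coherent theory is an \emph{immersion} if it reflects the satisfaction of coherent formulas. Since equations are coherent formulas, immersions are injective. A model is \emph{existentially closed} if every homomorphism from it to a model of the theory is an immersion.
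\begin{fact}[{\cite[Th\'eor\`eme 1]{BYP07}, see also \cite[Theorem 4.12]{KW24}}]
\label{fact:continuation}
For every model $M$ of a coherent theory, there is a homomorphism from $M$ to an e.c.\ model of that theory.
\end{fact}
For the rest of this section, we fix a variety $\V$. Its own e.c.\ models are of no interest, because every algebra maps onto the one-element algebra. We therefore protect a subalgebra from being collapsed.
\begin{definition}
For $P \in \V$, add a constant to the signature for each element of $P$. Let $T_P$ be the coherent theory whose axioms are the identities of $\V$, all equations $f(p_1, \ldots, p_n) = p$ that hold in $P$, and the sequents $p = q \vdash \bot$ for distinct $p, q \in P$.
\end{definition}
The models of $T_P$ are thus the extensions of $P$ in $\V$, and the homomorphisms between them are the homomorphisms over $P$.
\begin{proposition}
\label{prop:bounded}
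The variety $\V$ is residually small if and only if, for every $P \in \V$, there is a bound on the cardinalities of the e.c.\ models of $T_P$.
\end{proposition}
\begin{proof}
Suppose that the subdirectly irreducible members of $\V$ have cardinality at most $\kappa \geq 1$, and let $M$ be an e.c.\ model of $T_P$. For distinct $p, q \in P$, choose a homomorphism from $M$ onto a subdirectly irreducible algebra $S_{p,q}$ that separates $p$ and $q$. The induced map $M \to \prod_{p \neq q} S_{p,q}$ is injective on $P$, so it is a homomorphism between models of $T_P$. It is therefore an immersion, whence $|M| \leq \kappa^{|P \times P|}$.

Conversely, let $S \in \V$ be subdirectly irreducible, and let $P \leq S$ be generated by a critical pair. By Fact \ref{fact:continuation}, there is a homomorphism over $P$ from $S$ to an e.c.\ model of $T_P$. It separates the critical pair, so it is injective. Up to isomorphism, the two-generated algebras in $\V$ form a set, and so we obtain a bound on $|S|$.
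\end{proof}
\begin{definition}
Let $P \leq E$ in $\V$. We call $E$ a \emph{universal extension} of $P$ if, whenever $A \leq B$ in $\V$, every embedding $A \to P$ extends to a homomorphism $B \to E$.
\end{definition}
Taking $A = P$, we see that every model of $T_P$ admits a homomorphism over $P$ to such an $E$.
\begin{theorem}
\label{thm:universal}
The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\V$ is residually small and has the amalgamation property,
\item for every $P \in \V$, some e.c.\ model of $T_P$ is a universal extension of $P$,
\item every $P \in \V$ has a universal extension.
\end{enumerate}
\end{theorem}
\begin{proof}
We first prove (i) $\Rightarrow$ (ii). By Proposition \ref{prop:bounded}, we can list the e.c.\ models of $T_P$, up to isomorphism, as $(M_\xi)_{\xi < \mu}$. Build a chain $(N_\xi)_{\xi \leq \mu}$ in $\V$ as follows. Put $N_0 = P$, let $N_{\xi+1}$ be an amalgam of $N_\xi$ and $M_\xi$ over $P$, and take unions at limit stages. Fact \ref{fact:continuation} gives a homomorphism over $P$ from $N_\mu$ to an e.c.\ model $E$ of $T_P$.

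Now let $A \leq B$, and let $e: A \to P$ be an embedding. By amalgamation, $e$ extends to an embedding of $B$ into some $D \in \V$ with $P \leq D$. By Fact \ref{fact:continuation} again, there is a homomorphism $D \to M_\xi$ over $P$ for some $\xi < \mu$. The composite $B \to D \to M_\xi \to N_\mu \to E$ extends $e$, as required.

The implication (ii) $\Rightarrow$ (iii) is immediate, which leaves (iii) $\Rightarrow$ (i). Choose a universal extension $E(P)$ of each $P$. If $M$ is an e.c.\ model of $T_P$, then the homomorphism $M \to E(P)$ over $P$ is injective. So $\V$ is residually small by Proposition \ref{prop:bounded}. Next, suppose that $A \leq B$ and $A \leq C$. There are homomorphisms $f: B \to E(C)$ and $f': C \to E(B)$ over $A$. Then $b \mapsto (b, f(b))$ and $c \mapsto (f'(c), c)$ are embeddings into $E(B) \times E(C)$ that agree on $A$.
\end{proof}
\begin{remark}
The e.c.\ models of $T_P$ are the points of the locally zero-dimensional topos $\Set[T_P^{\ec}]$ of \cite[Theorem 1.1]{KW24}. So Proposition \ref{prop:bounded} says that $\V$ is residually small exactly when each of these toposes has only a set of points, up to isomorphism. Amalgamation gives $T_P$ the joint continuation property, which makes $T_P^{\ec}$ complete \cite[Lemma 9.6]{KW24}.

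In algebraic terms, the e.c.\ models of $T_P$ are essential extensions of $P$, and the two results above are close to the treatment of essential extensions in \cite{Ban70,Tay72}. The formulation in Theorem \ref{thm:universal} isolates the difficulty in our problem: we know how to extend embeddings, and we would like to extend maps that have a kernel.
\end{remark}

\section{Kernels on products of Taylor algebras}
\label{sec:kernels}
In this section, $B$, $C$ and $E$ are algebras of the same signature, and $t$ is a term that is an Ol\v{s}\'ak term for both $B$ and $C$. We fix a function $k: C \times B \to E$ that preserves $t$.
\begin{definition}
For $c \in C$, the \emph{kernel of $k$ at $c$} is the equivalence relation
\[
\ker_c(k) = \{ (b, b') \in B^2 \mid k(c, b) = k(c, b') \}.
\]
\end{definition}
\begin{example}
If $k$ is a homomorphism in a congruence modular variety, then $\ker_c(k)$ does not depend on $c$, by the Shifting Lemma \cite{Gum83}. This fails for Taylor algebras in general. If $k$ is the meet operation of the semilattice $\{0,1\}$, then $\ker_1(k)$ is equality, whereas $\ker_0(k)$ is the total relation.
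\end{example}
The next proposition will be our substitute for the Shifting Lemma.
\begin{proposition}
\label{prop:kernels}
The kernels of $k$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item For all $c, d \in C$, we have $\ker_c(k) \cup \ker_d(k) \subseteq \ker_{c \circ d}(k)$.
\item If $k$ is a homomorphism, then $\bigcup_{c \in C} \ker_c(k)$ is a congruence of $B$.
\item If $C = A^n$ for an algebra $A$ and a finite $n \geq 1$, then for every $c \in C$ there is $a \in A$ such that $\ker_c(k) \subseteq \ker_{(a, \ldots, a)}(k)$.
\end{enumerate}
\end{proposition}
We deduce this from a lemma, whose proof uses the familiar device of changing the arguments of an idempotent term one at a time.
\begin{lemma}
\label{lem:positions}
Let $c, c' \in C$. Suppose that, for each $1 \leq i \leq 6$, we can write $c' = t(c_1, \ldots, c_6)$ with $c_i = c$. Then $\ker_c(k) \subseteq \ker_{c'}(k)$.
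\end{lemma}
\begin{proof}
Let $(b, b') \in \ker_c(k)$. For $0 \leq i \leq 6$, let $e_i = t(b', \ldots, b', b, \ldots, b)$, where the first $i$ arguments are $b'$. Fix $i \geq 1$ and write $c' = t(c_1, \ldots, c_6)$ with $c_i = c$. As $k$ preserves $t$, we have
\begin{align*}
k(c', e_{i-1}) &= t\big(k(c_1, b'), \ldots, k(c_{i-1}, b'), k(c, b), k(c_{i+1}, b), \ldots, k(c_6, b)\big) \\
&= t\big(k(c_1, b'), \ldots, k(c_{i-1}, b'), k(c, b'), k(c_{i+1}, b), \ldots, k(c_6, b)\big) \\
&= k(c', e_i).
\end{align*}
By idempotence, $e_0 = b$ and $e_6 = b'$. Hence $k(c', b) = k(c', b')$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop:kernels}]
For (i), the rows of \eqref{eq:olsak} give three ways of writing $c \circ d$. Each position holds $c$ in one of them and $d$ in another. So Lemma \ref{lem:positions} applies to both $c$ and $d$.

For (ii), write $\gamma$ for the union. By (i), it is a directed union of equivalence relations, and so is an equivalence relation. Let $f$ be an $m$-ary operation symbol, and let $(b_1, b'_1), \ldots, (b_m, b'_m) \in \gamma$. By directedness, these pairs lie in a single $\ker_c(k)$. As $k$ preserves $f$, the pair $(f(b_1, \ldots, b_m), f(b'_1, \ldots, b'_m))$ lies in the kernel of $k$ at $f(c, \ldots, c)$, and so in $\gamma$.

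For (iii), we make the coordinates of $c$ equal one after another. Suppose that
\[
c = (a, \ldots, a, a', a_{m+2}, \ldots, a_n),
\]
where $1 \leq m < n$ and the first $m$ coordinates are $a$. Let
\[
c' = (a \circ a', \ldots, a \circ a', a \circ a', a_{m+2}, \ldots, a_n),
\]
in which the first $m+1$ coordinates are equal. By induction, it suffices to show that $\ker_c(k) \subseteq \ker_{c'}(k)$.

Fix a position $i$. Choose a row of \eqref{eq:olsak} with $x$ in position $i$, and a row with $y$ in position $i$. Substituting $a$ for $x$ and $a'$ for $y$ turns these rows into tuples $(p_1, \ldots, p_6)$ and $(q_1, \ldots, q_6)$. We then have $p_i = a$ and $q_i = a'$, and $t$ sends both tuples to $a \circ a'$. For $1 \leq j \leq 6$, put
\[
c_j = (p_j, \ldots, p_j, q_j, a_{m+2}, \ldots, a_n).
\]
Then $c_i = c$, and $t(c_1, \ldots, c_6) = c'$ by idempotence in the remaining coordinates. So Lemma \ref{lem:positions} applies.
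\end{proof}

\section{Congruence extension for Taylor algebras}
\label{sec:taylor-cep}
We now prove Theorem \ref{thm:positive}. All use of AP and RS is contained in the following proposition, which holds without any Taylor hypothesis. Playing amalgamation off against residual smallness in large powers is in the spirit of \cite{BM88,Kea89}.
\begin{proposition}
\label{prop:identification}
Let $\V$ be a residually small variety with the amalgamation property. Let $A \leq B$ in $\V$, let $\theta$ be a congruence of $A$, and write $a \mapsto \bar{a}$ for the quotient map from $A$ to $Q = A/\theta$. Then there are $E \in \V$ and homomorphisms
\[
g: A^3 \times Q \to E \quad \text{and} \quad k: A^2 \times B \to E
\]
such that, for all $a, l, r, m \in A$ and $q, q' \in Q$:
\begin{enumerate}[label=(\alph*)]
\item $g(l, r, l, q) = g(l, r, r, q)$,
\item if $g(a, a, a, q) = g(a, a, a, q')$ then $q = q'$,
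\item $k(l, r, m) = g(l, r, m, \bar{m})$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $P = A \times Q$. By Theorem \ref{thm:universal}, there is an e.c.\ model $E$ of $T_P$ that is a universal extension of $P$. Let $\lambda$ be an infinite cardinal that exceeds the number of functions $A^2 \times Q \to E$, and put $P' = A^\lambda \times Q$. We regard $P$ as a subalgebra of $P'$ by identifying $a \in A$ with the constant sequence. In the same way, let $E'$ be an e.c.\ model of $T_{P'}$ that is a universal extension of $P'$. Since $P \leq E'$, there is a homomorphism $\rho: E' \to E$ over $P$.

For $0 < i < \lambda$ and $l, r \in A$, let $s_i(l, r) \in A^\lambda$ be the sequence with value $l$ on $[0, i)$ and value $r$ on $[i, \lambda)$. Each $i$ determines a function $(l, r, q) \mapsto \rho(s_i(l, r), q)$ from $A^2 \times Q$ to $E$. By the choice of $\lambda$, there are $0 < i < j < \lambda$ such that
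\begin{equation}
\label{eq:pigeonhole}
\rho(s_i(l, r), q) = \rho(s_j(l, r), q) \quad \text{for all } l, r \in A \text{ and } q \in Q.
\end{equation}
Let $s(l, r, m) \in A^\lambda$ be the sequence with value $l$ on $[0, i)$, value $m$ on $[i, j)$ and value $r$ on $[j, \lambda)$. These three intervals are non-empty, so $s: A^3 \to A^\lambda$ is an embedding. Define
\[
g(l, r, m, q) = \rho(s(l, r, m), q).
\]
We have $s(l, r, l) = s_j(l, r)$ and $s(l, r, r) = s_i(l, r)$, so (a) follows from \eqref{eq:pigeonhole}. As $\rho$ is over $P$, we have $g(a, a, a, q) = (a, q)$, which gives (b).

Finally, consider the homomorphism
\[
e: A^3 \to P', \qquad e(l, r, m) = (s(l, r, m), \bar{m}).
\]
It is an embedding, because $s$ is. Since $A^3 \leq A^2 \times B$ and $E'$ is a universal extension of $P'$, it extends to a homomorphism $e': A^2 \times B \to E'$. Then $k = \rho e'$ satisfies (c).
\end{proof}
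\begin{repeated-theorem}[Theorem \ref{thm:positive}]
Let $\V$ be a residually small variety with the amalgamation property. Then every Taylor algebra in $\V$ has the congruence extension property.
\end{repeated-theorem}
\begin{proof}
Let $B \in \V$ be Taylor, let $A \leq B$, and let $\theta$ be a congruence of $A$. Take $Q$, $E$, $g$ and $k$ as in Proposition \ref{prop:identification}. By Fact \ref{fact:olsak}, $B$ has an Ol\v{s}\'ak term $t$. This is then also an Ol\v{s}\'ak term for $Q$ and for every power of $A$. By Proposition \ref{prop:kernels}(ii),
\[
\gamma = \bigcup_{c \in A^2} \ker_c(k)
\]
is a congruence of $B$. We claim that $\gamma \cap A^2 = \theta$.

Suppose first that $(u, v) \in \theta$, so that $\bar{u} = \bar{v}$. By (c) and (a),
\[
k(u, v, u) = g(u, v, u, \bar{u}) = g(u, v, v, \bar{v}) = k(u, v, v).
\]
Thus $(u, v) \in \ker_{(u,v)}(k) \subseteq \gamma$.

For the other inclusion, let $u, v \in A$ and suppose that $(u, v) \in \ker_c(k)$ for some $c \in A^2$. Define $h: A^2 \times A \to E$ by $h(l, r, m) = g(l, r, m, \bar{v})$. This function preserves $t$, because $t(\bar{v}, \ldots, \bar{v}) = \bar{v}$. By (a), we have $(u, v) \in \ker_{(u,v)}(h)$. Put $d = c \circ (u, v) \in A^2$. Applying Proposition \ref{prop:kernels}(i) to $k$ and to $h$, we find that $(u, v)$ lies in both $\ker_d(k)$ and $\ker_d(h)$. Together with (c), this gives
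\[
g(d, u, \bar{u}) = k(d, u) = k(d, v) = g(d, v, \bar{v}) = g(d, u, \bar{v}).
\]
In other words, $(\bar{u}, \bar{v})$ lies in the kernel of $g: A^3 \times Q \to E$ at $(d, u) \in A^3$. By Proposition \ref{prop:kernels}(iii), it lies in the kernel of $g$ at $(a, a, a)$ for some $a \in A$. Now (b) gives $\bar{u} = \bar{v}$, and so $(u, v) \in \theta$.
\end{proof}

\section{A variety without congruence extension}
\label{sec:counterexample}
In the last step of the proof above, an identification that was made at an arbitrary element of $A^3$ was moved to a constant one. A counterexample should therefore have small quotients that treat one element differently from all the others. We now define a variety in which there are many such quotients.
\begin{definition}
\label{def:W}
Let $\W$ be the variety with a binary operation $*$ and a unary operation $f$ that is defined by the identities
\begin{align*}
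(x * y) * z &\approx x * (y * z), & (x * y) * x &\approx x, \\
x * f(x) &\approx x, & f(f(x) * y) &\approx f(x * y).
\end{align*}
\end{definition}
The first two identities define rectangular bands. As is well known, each of these is isomorphic to a product of non-empty sets $Z \times Y$, with $(z, y) * (z', y') = (z, y')$. Moreover, homomorphisms, subalgebras and congruences of rectangular bands are exactly the products of functions, of non-empty subsets and of equivalence relations on the two factors.

The third identity says that $f(z, y) = (z \cdot y, y)$ for some function $Z \times Y \to Z$, which we write as $(z, y) \mapsto z \cdot y$. The fourth then says that
\begin{equation}
\label{eq:action}
(z \cdot y) \cdot y' = z \cdot y' \quad \text{for all } z \in Z \text{ and } y, y' \in Y.
\end{equation}
We may thus describe a member of $\W$ as a pair $(Z, Y)$ together with a function satisfying \eqref{eq:action}. A homomorphism is then a pair of functions $(\phi, \psi)$ such that $\phi(z \cdot y) = \phi(z) \cdot \psi(y)$.
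\begin{example}
\label{ex:S}
Let $S = (\{0, 1, \infty\}, \{0, 1\})$, where
\[
0 \cdot y = y, \qquad 1 \cdot y = y, \qquad \infty \cdot y = \infty.
\]
This satisfies \eqref{eq:action}, and so it is a six-element algebra in $\W$.
\end{example}
\begin{lemma}
\label{lem:powers}
Every algebra in $\W$ embeds in a power of $S$.
\end{lemma}
\begin{proof}
We show that the homomorphisms $(Z, Y) \to S$ separate the elements of $Z$ and the elements of $Y$. The constant function $Z \to \{\infty\}$ forms a homomorphism together with any function $Y \to \{0, 1\}$, which deals with $Y$.

Fix $y_0 \in Y$, and write $z \sim z'$ if $z \cdot y_0 = z' \cdot y_0$. By \eqref{eq:action}, we have $z \cdot y \sim z$, and $z \sim z'$ implies $z \cdot y = z' \cdot y$, for all $y \in Y$. Given $w \in Z$, define
\[
\phi(z) =
\begin{cases}
1 & \text{if } z = w, \\
0 & \text{if } z \sim w \text{ and } z \neq w, \\
\infty & \text{if } z \not\sim w,
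\end{cases}
\qquad \psi(y) = \phi(w \cdot y).
\]
As $w \cdot y \sim w$, the values of $\psi$ lie in $\{0, 1\}$. If $z \sim w$, then
\[
\phi(z \cdot y) = \phi(w \cdot y) = \psi(y) = \phi(z) \cdot \psi(y).
\]
If $z \not\sim w$, then $z \cdot y \not\sim w$, and so $\phi(z \cdot y)$ and $\phi(z) \cdot \psi(y)$ are both $\infty$. Hence $(\phi, \psi)$ is a homomorphism, and it separates $w$ from every other element of $Z$.
\end{proof}
\begin{lemma}
\label{lem:amalgamation}
The variety $\W$ has the strong amalgamation property.
\end{lemma}
\begin{proof}
Let $(Z_0, Y_0)$ be a subalgebra of both $(Z_1, Y_1)$ and $(Z_2, Y_2)$. We may assume that $Z_1 \cap Z_2 = Z_0$ and $Y_1 \cap Y_2 = Y_0$. Put $Z = Z_1 \cup Z_2$ and $Y = Y_1 \cup Y_2$. The two given functions agree on $(Z_1 \times Y_1) \cap (Z_2 \times Y_2) = Z_0 \times Y_0$, so together they define $z \cdot y$ for $(z, y)$ in
\[
D = (Z_1 \times Y_1) \cup (Z_2 \times Y_2).
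\]
Fix $y_0 \in Y_0$. Then $z^0 = z \cdot y_0$ is defined for every $z \in Z$. For $(z, y) \in Z \times Y$, put
\[
z \odot y =
\begin{cases}
z^0 \cdot y & \text{if } (z^0, y) \in D, \\
z^0 & \text{otherwise.}
\end{cases}
\]
If $(z, y) \in Z_i \times Y_i$, then $z^0 \in Z_i$ and $z \odot y = z^0 \cdot y = z \cdot y$ by \eqref{eq:action}. So $\odot$ extends both given functions.

In either case of the definition, \eqref{eq:action} in $(Z_1, Y_1)$ or $(Z_2, Y_2)$ gives $(z \odot y)^0 = (z^0)^0 = z^0$. Since $z \odot y'$ depends only on $z^0$ and $y'$, it follows that $(z \odot y) \odot y' = z \odot y'$. Thus $(Z, Y)$ is a member of $\W$. It contains the two given algebras, and they intersect in $(Z_0, Y_0)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:negative}]
The variety $\W$ is finitely based by definition. By Lemma \ref{lem:powers}, it is generated by $S$. The same lemma shows that a critical pair of a subdirectly irreducible member of $\W$ is separated by a homomorphism to $S$, which must then be injective. This proves (i), and (ii) is Lemma \ref{lem:amalgamation}.

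For (iii), consider the subalgebra $A = (\{0, 1, \infty\}, \{0\})$ of $S$. Let $\theta$ be the equivalence relation on $A$ whose only non-trivial class is $\{(0, 0), (\infty, 0)\}$. Since $0 \cdot 0 = 0$ and $\infty \cdot 0 = \infty$, it is a congruence of $A$. Suppose that $\gamma$ is a congruence of $S$ that contains $\theta$. The polynomial
\[
x \mapsto f(x * (0, 1)) * (0, 0)
\]
of $S$ sends $(z, 0)$ to $(z \cdot 1, 0)$. Applying it to $(0, 0)$ and $(\infty, 0)$, we see that $\gamma$ relates $(1, 0)$ and $(\infty, 0)$. These are elements of $A$ that are not related by $\theta$. Hence $\gamma \cap A^2 \neq \theta$.
\end{proof}
\begin{remark}
By Theorem \ref{thm:positive}, the algebra $S$ cannot be Taylor. This is also easy to see directly: on its two-element subalgebra $(\{\infty\}, \{0, 1\})$, every term operation is a projection.
\end{remark}

\section{Injectives and Maltsev conditions}
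\label{sec:injectives}
We finish by returning to Fact \ref{fact:injectives}. For Taylor varieties one of its three conditions can be dropped, and so having enough injectives becomes a statement about e.c.\ models.
\begin{corollary}
\label{cor:injectives}
The following are equivalent for a Taylor variety $\V$:
\begin{enumerate}[label=(\roman*)]
\item $\V$ has enough injectives,
\item $\V$ is residually small and has the amalgamation property,
\item for every $P \in \V$, some e.c.\ model of $T_P$ is a universal extension of $P$.
\end{enumerate}
\end{corollary}
\begin{proof}
Every member of $\V$ is Taylor. So (i) $\Leftrightarrow$ (ii) follows from Fact \ref{fact:injectives} and Theorem \ref{thm:positive}, while (ii) $\Leftrightarrow$ (iii) is part of Theorem \ref{thm:universal}.
\end{proof}
This applies to every congruence modular variety, whether locally finite or not, and to every variety with a semilattice operation. The variety $\W$ satisfies (ii) and (iii) but not (i), so the hypothesis cannot be omitted. Among idempotent Maltsev conditions, it cannot be weakened either.
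\begin{corollary}
\label{cor:maltsev}
An idempotent Maltsev condition $\Sigma$ is non-trivial if and only if every variety that satisfies $\Sigma$ and has AP and RS also has CEP.
\end{corollary}
\begin{proof}
If $\Sigma$ is non-trivial, then Theorem \ref{thm:positive} applies to every algebra in such a variety. If $\Sigma$ is trivial, then it is satisfied by the variety $\W$ of Theorem \ref{thm:negative}.
\end{proof}
The operation $f$ of $\W$ is not idempotent, and our results do not decide whether this is unavoidable.
\begin{question}
Is there a variety with AP and RS, but without CEP, all of whose operations are idempotent?
\end{question}

\begin{thebibliography}{KMPT83}

\bibitem[Ban70]{Ban70}
B.~Banaschewski.
\newblock Injectivity and essential extensions in equational classes of algebras.
\newblock In \emph{Proceedings of the Conference on Universal Algebra (Queen's University, 1969)}, pages 131--147. Queen's University, Kingston, 1970.

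\bibitem[Ber86]{Ber86}
C.~Bergman.
\newblock On the relationship of AP, RS and CEP in congruence modular varieties.
\newblock \emph{Algebra Universalis}, 22:164--171, 1986.

\bibitem[BM88]{BM88}
C.~Bergman and R.~McKenzie.
\newblock On the relationship of AP, RS and CEP in congruence modular varieties. II.
\newblock \emph{Proc. Amer. Math. Soc.}, 103:335--343, 1988.

\bibitem[BYP07]{BYP07}
I.~Ben Yaacov and B.~Poizat.
\newblock Fondements de la logique positive.
\newblock \emph{J. Symbolic Logic}, 72:1141--1162, 2007.

\bibitem[Gum83]{Gum83}
H.~P. Gumm.
\newblock Geometrical methods in congruence modular algebras.
\newblock \emph{Mem. Amer. Math. Soc.}, 45(286), 1983.

\bibitem[Kea89]{Kea89}
K.~A. Kearnes.
\newblock On the relationship between AP, RS and CEP.
\newblock \emph{Proc. Amer. Math. Soc.}, 105:827--839, 1989.

\bibitem[KMPT83]{KMPT83}
E.~W. Kiss, L.~M\'arki, P.~Pr\"ohle and W.~Tholen.
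\newblock Categorical algebraic properties. A compendium on amalgamation, congruence extension, epimorphisms, residual smallness, and injectivity.
\newblock \emph{Studia Sci. Math. Hungar.}, 18:79--141, 1983.

\bibitem[KW24]{KW24}
M.~Kamsma and J.~Wrigley.
\newblock Existentially closed models and locally zero-dimensional toposes.
\newblock arXiv preprint, June 2024.

\bibitem[Ol\v{s}17]{Ols17}
M.~Ol\v{s}\'ak.
\newblock The weakest nontrivial idempotent equations.
\newblock \emph{Bull. Lond. Math. Soc.}, 49:1028--1047, 2017.

\bibitem[Tay72]{Tay72}
W.~Taylor.
\newblock Residually small varieties.
\newblock \emph{Algebra Universalis}, 2:33--53, 1972.

\bibitem[Tay77]{Tay77}
W.~Taylor.
\newblock Varieties obeying homotopy laws.
\newblock \emph{Canad. J. Math.}, 29:498--527, 1977.

\end{thebibliography}

\end{document}
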